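\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newenvironment{proof}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\Gm{{\mathbb G}_m}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\kb{{\bar k}}
\def\Kb{{\bar K}}
\def\KMW{{\mathbf K}^{MW}}
\def\KM{{\mathbf K}^{M}}
\def\bI{{\mathbf I}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Zero-cycles and Tate--Shafarevich classes\\ as obstructions to descent}
\author{Claude}
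\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth projective variety over a field $k$ of characteristic
zero. We construct a smooth quasi-projective variety over $\kb$, with field of
moduli $k$, that has a model over an extension $K$ of $k$ exactly when $Y$ has
a zero-cycle of degree one over $K$. A version for covers gives the same
statement for rational points on torsors under abelian varieties, on
bielliptic surfaces and on Kummer varieties. In particular, every non-zero
Tate--Shafarevich class of an abelian variety is a global obstruction to the
descent of a variety. We show that this variety cannot be chosen projective.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks which arithmetic conditions on a field $K$ can be the
condition for a given variety to have a model over $K$.

The early examples, such as Mestre's curves of genus two \cite{Mes}, are
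obstructed at some place. Couveignes and Ros \cite{CR} found covers that descend
to every completion of $\QQ$ without descending to $\QQ$, and Couveignes and
Hallouin \cite{CH} carried this obstruction over to quasi-projective surfaces,
projective surfaces and curves. For varieties with finitely many automorphisms
the question has since been answered. The fields of definition are the
splitting fields of a finite gerbe (see \cite{BV}), and Bragg and Lieblich
\cite{BL} proved that all finite gerbes occur, already for curves. To split a
finite gerbe is to find a rational point on a homogeneous space of a linear
group (see \cite{DDM}). On these spaces the Brauer--Manin obstruction controls
zero-cycles \cite{HW}, and also rational points when the stabilizers are
solvable \cite{Dem}. All these obstructions thus come from geometrically
unirational varieties, and they vanish over fields of cohomological dimension
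one.

We show that no such restriction holds for general quasi-projective varieties.
The obstruction to the existence of a zero-cycle of degree one, on any smooth
projective variety whatever, is an obstruction to descent.

\begin{theorem}\label{th:cycles}
Let $k$ be a field of characteristic zero and $Y$ a smooth projective
$k$-variety of dimension $d\ge1$. There is a smooth quasi-projective
$\kb$-variety $X$ of dimension $3d+10$, with field of moduli $k$, such that for
every field extension $K/k$
$$
X \text{ has a model over } K
\iff
Y_K \text{ has a zero-cycle of degree } 1.
$$
\end{theorem}

For some varieties we obtain rational points as well.

\begin{theorem}\label{th:points}
Let $k$ be a field of characteristic zero. Let $S$ be a smooth projective
$k$-variety of dimension $d\ge1$ such that some finite \'etale cover of $S_\kb$
is an abelian variety; for instance, a torsor under an abelian variety.
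\begin{enumerate}
\item There is a smooth quasi-projective $\kb$-variety of dimension $3d+10$,
with field of moduli $k$, whose fields of definition are exactly the extensions
$K/k$ with $S(K)\neq\emptyset$.
\item If $S(k)=\emptyset$, no projective $\kb$-variety has exactly these fields
of definition.
\end{enumerate}
\end{theorem}

For example, there is a variety of dimension $13$, with field of moduli $\QQ$,
that descends to a field $K$ if and only if Selmer's equation
$3x^3+4y^3+5z^3=0$ has a non-zero solution in $K$. By \cite{Sel} it has models
over all completions of $\QQ$ and none over $\QQ$. The same can be done with
any non-zero element of the Tate--Shafarevich group of an abelian variety over
a number field.

Theorem \ref{th:cycles} and the first part of Theorem \ref{th:points} follow
from one statement about covers, Theorem \ref{th:covers}. It combines the
obstruction studied in \cite{CH} with the obstruction coming from zero-cycles.
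We do not obtain rational points on an arbitrary variety, and we do not know
whether the first part of Theorem \ref{th:points} holds for all curves of genus
at least two.

\subsection{Varieties, covers and their models}

Throughout, $k$ is a field of characteristic zero with algebraic closure $\kb$.
The letters $K$, $L$, $\Omega$ denote extensions of $k$, possibly
transcendental, and $\Omega$ is always algebraically closed. A \emph{variety} is
a separated, geometrically integral scheme of finite type over a field. If $Z$
is a projective $k$-variety, a \emph{$K$-cover} of $Z$ is a smooth $K$-variety
$Y$ with a finite surjective morphism $Y\to Z_K$. Isomorphisms of covers are
isomorphisms over $Z_K$.

Let $X$ be a variety or a cover over $\kb$. It has \emph{field of moduli $k$} if
it is isomorphic to its conjugate ${}^\sigma X$ for every
$\sigma\in\Gal(\kb/k)$. A \emph{model} of $X$ over $K$ is an object $X'$ over $K$
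such that $X'_\Kb\simeq X_\Kb$, for some $k$-embedding of $\kb$ into an algebraic
closure $\Kb$ of $K$. When there is one, $K$ is a \emph{field of definition} of
$X$. If $X$ has field of moduli $k$, the choice of the embedding does not matter.

\subsection{Descent data}

We use Weil's theorem \cite{Weil} in its usual modern form. Let $L/K$ be a
finite Galois extension with group $G$. A \emph{descent datum} on a
quasi-projective $L$-variety $X$ is an action of $G$ on the scheme $X$ that is
compatible with its action on $L$. The quotient $X'=X/G$ is then a $K$-variety
with $X'_L=X$. Equivariant morphisms, equivariant vector bundles and their
invariant sections descend to the quotients.

A descent datum amounts to a family of isomorphisms between the conjugates of
$X$ satisfying a cocycle condition. It is therefore carried along by any functor
on isomorphisms that commutes with conjugation. This principle, and the plan of
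encoding a structure in a variety while keeping control of all isomorphisms,
are taken from \cite{CH}.

\subsection{Strategy}

We want to attach an object to each zero-cycle of degree one on $Y$. Over an
algebraically closed field the object must forget which cycle was chosen. Yet
any model of the object over $K$ must give back some zero-cycle of degree one
over $K$.

In Section \ref{sec:vectors} we solve this problem for unimodular vectors, up
to homotopy, on an affine variety $W(Y)$. We multiply the cycle by a torsion
class on an auxiliary factor. Over an algebraically closed field the zero-cycles
of degree zero form a divisible group, so the product depends only on the
degree. Over $K$, a residue map recovers a zero-cycle. Products with torsion
classes are familiar in the study of algebraic cycles; see \cite{SV}. The
passage from cohomology classes to unimodular vectors rests on work of Morel
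\cite{Morel}, Fasel \cite{Fasel}, Asok and Fasel \cite{AF}, and Asok, Hoyois and
Wendt \cite{AHW}. A link between zero-cycles of degree one and motivic homotopy
theory appears in work of Asok and Haesemeyer \cite{AH}.

In Section \ref{sec:varieties} we turn homotopies into isomorphisms. A
unimodular vector on $W(Y)$ gives a vector bundle on $W(Y)\times\AA^1$ with a
basis above $0$ and a section above $1$. We encode these data in a blow-up.
Lindel's theorem \cite{Lindel} then shows that every model of the blow-up again
comes from a unimodular vector. Vector bundles on an affine variety were used in
\cite{DFM} for a related purpose, to produce varieties with infinitely many real
forms.

In Section \ref{sec:points} we pass from zero-cycles to rational points. In
Section \ref{sec:projective} we show that projective varieties behave
differently. Section \ref{sec:general} collects the general results used on the
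way.

\section{Unimodular vectors}\label{sec:vectors}

In this section and the next we fix a projective $k$-variety $Z$ of dimension
$d\ge1$, a finite morphism $Z\to\PP^d_k$, and an integer $n\ge1$. We consider
only covers $Y$ of $Z$ that have degree $n$ over $\PP^d$. Such a cover has a
zero-cycle of degree $n$, the pull-back of a rational point of $\PP^d$. We put
$$
r=d+2 .
$$

\subsection{Construction of an affine variety}

Let $J_m$ be the affine variety of idempotent $(m+1)\times(m+1)$ matrices of
rank one. Taking the image of a matrix gives a Zariski locally trivial
fibration $J_m\to\PP^m$ with fibre $\AA^m$ (Jouanolou's device \cite{Jou}). Let
$M$ be the complement of the zero section in the line bundle $\cO(n)$ on
$\PP^1$. The variety $\widetilde M=M\times_{\PP^1}J_1$ is a $\Gm$-torsor over
$J_1$, so it is affine. For a $K$-cover $Y$ we set
$$
V(Y)=Y\times M\times\Gm,
\qquad
W(Y)=(Y\times_{\PP^d}J_d)\times\widetilde M\times\Gm .
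$$
Then $W(Y)$ is a smooth affine $K$-variety of dimension $2d+4$, and
$W(Y)\to V(Y)$ is a Zariski locally trivial fibration in affine spaces. The same
formula defines an affine $k$-variety $W(Z)$, and $W(Y)=Y\times_ZW(Z)$.

A \emph{unimodular vector} on a smooth affine variety $W$ is a morphism
$v:W\to\AA^r\setminus0$. Two of them are \emph{homotopic} if they are the
restrictions to $0$ and $1$ of a unimodular vector on $W\times\AA^1$. This is an
equivalence relation by Lemma \ref{lem:isotopy}.

The sheaves $\KMW_j$, $\KM_j$ and $\bI^j$, and the facts (A)--(D) that we need
about them, are recalled in Section \ref{sec:homotopy}. Cohomology is taken in
the Nisnevich topology.

\begin{lemma}\label{lem:classes}
The homotopy classes of unimodular vectors on $W(Y)$ are in bijection with the
elements of the group
$$
H(Y)=H^{d+1}\bigl(V(Y),\KMW_{d+2}\bigr).
$$
The bijection is compatible with isomorphisms of covers and with base change
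along any homomorphism of fields over $k$.
\end{lemma}

\begin{proof}
The standard covering of $\PP^1$ gives a covering of $V(Y)$ by two open sets
isomorphic to $Y\times\AA^1\times\Gm^2$, with intersection $Y\times\Gm^3$. Let
$\cA$ be a strictly $\AA^1$-invariant sheaf. By Lemma \ref{lem:vanishing} these
three varieties have no cohomology with coefficients in $\cA$ in degrees $>d$.
By Mayer--Vietoris, $H^i(V(Y),\cA)=0$ for $i>d+1$. The map $W(Y)\to V(Y)$ is an
$\AA^1$-weak equivalence, so it induces isomorphisms on cohomology with
coefficients in $\cA$. We conclude by Lemma \ref{lem:hopf}.
\end{proof}

\subsection{The class attached to a zero-cycle}

Put $T=Y\times\PP^1$. It has dimension $d+1$. Let $q:V(Y)\to T$ be the
projection, and let $t$ be the coordinate on the last factor $\Gm$ of $V(Y)$.
The unit $t$ has a symbol $[t]\in H^0(V(Y),\KMW_1)$. We consider the two
homomorphisms
$$
\CH_0(T)\ \xleftarrow{\ \ \rho\ \ }\ H^{d+1}(T,\KMW_{d+1})
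\ \xrightarrow{\ \ \theta\ \ }\ H(Y),
$$
where $\rho$ is induced by $\KMW_{d+1}\to\KM_{d+1}$, and
$\theta(\xi)=[t]\cdot q^*\xi$. Both commute with base change.

\begin{lemma}\label{lem:degree}
The map $\rho$ is surjective. If $K$ is algebraically closed, then $\theta(\xi)$
depends only on the degree of $\rho(\xi)$.
\end{lemma}

\begin{proof}
Facts (A) and (B) give an exact sequence
$$
H^{d+1}(T,\bI^{d+2})\longrightarrow H^{d+1}(T,\KMW_{d+1})
\stackrel{\rho}{\longrightarrow}\CH_0(T)\longrightarrow H^{d+2}(T,\bI^{d+2}).
$$
The last group is zero because $\dim T=d+1$. So $\rho$ is surjective.

Now let $K$ be algebraically closed. A function field of transcendence degree
$d+1$ over $K$ is $C_{d+1}$. Its Pfister forms of dimension $2^{d+2}$ are
therefore isotropic, hence hyperbolic. By (A), the sheaf $\bI^{d+2}$ is zero on
every \'etale $T$-scheme. So $\rho$ is bijective.

We claim that $2n$ kills the image of $\theta$. For a closed point $(y,x)$ of
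$T$ we have
$$
n\,[(y,x)]=c_1(\cO(n))\cdot[\{y\}\times\PP^1] \quad\text{in }\CH_0(T),
$$
and $\cO(n)$ becomes trivial on $M$. Hence $n\,q^*\rho(\xi)=0$ for every $\xi$.
The image of $\theta(\xi)$ in $H^{d+1}(V(Y),\KM_{d+2})$ is
$\{t\}\cdot q^*\rho(\xi)$. So $n\theta(\xi)$ comes from
$H^{d+1}(V(Y),\bI^{d+3})$. This group is killed by $2$, since $-1$ is a square in
$K$. The claim follows.

The group of zero-cycle classes of degree zero on $T$ is divisible. Indeed, any
two points of $T$ lie on an irreducible curve, and the points of the Jacobian
of its normalization form a divisible group. So $\theta\circ\rho^{-1}$ vanishes
on this group.
\end{proof}

\begin{definition}
For an $\Omega$-cover $Y$, let $\varphi_Y\in H(Y)$ be the common value of
$\theta(\xi)$ for those $\xi$ with $\deg\rho(\xi)=1$. For a $K$-cover $Y$, a
unimodular vector on $W(Y)$ is \emph{standard} if its class becomes
$\varphi_{Y_\Kb}$ over $\Kb$.
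\end{definition}

Standard vectors remain standard under isomorphisms of covers and under base
change, in particular under conjugation. Over an algebraically closed field
they form exactly one homotopy class.

\subsection{Fields of definition of the standard class}

\begin{lemma}\label{lem:standard}
Let $Y$ be a $K$-cover. There is a standard vector on $W(Y)$ if and only if $Y$
has a zero-cycle of degree $1$.
\end{lemma}

\begin{proof}
Let $z$ be a zero-cycle of degree $1$ on $Y$. By Lemma \ref{lem:degree}, the
class of $z\times\{\infty\}$ is $\rho(\xi)$ for some $\xi$. By Lemma
\ref{lem:classes}, $\theta(\xi)$ is the class of a unimodular vector defined over
$K$. This vector is standard.

For the converse put $U=Y\times M$, so that $V(Y)=U\times\Gm$. The variety $U$ is
the complement of the zero section in the line bundle $\cO(n)$ on $T$.
Localization and homotopy invariance for Chow groups show that pull-back induces
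an isomorphism
$$
\CH_0(T)\big/c_1(\cO(n))\cdot\CH_1(T)\ \simeq\ \CH^{d+1}(U).
$$
So the degree modulo $n$ is well defined on $\CH^{d+1}(U)$. With the residue
$\partial$ at $t=0$ of fact (B), we form the composite
$$
\delta:\ H(Y)\longrightarrow H^{d+1}(U\times\Gm,\KM_{d+2})
\stackrel{\partial}{\longrightarrow}\CH^{d+1}(U)
\stackrel{\deg}{\longrightarrow}\ZZ/n .
$$
It commutes with base change from $K$ to $\Kb$, and by (B) we have
$\delta(\theta(\xi))=\pm\deg\rho(\xi)$. Hence $\delta$ takes the value $\pm1$ on
the class of a standard vector.

On the other hand, every value of $\delta$ on $H(Y)$ is the degree modulo $n$ of
a zero-cycle on the $K$-variety $T$. So $T$, and therefore $Y$, has a zero-cycle
of degree prime to $n$. Since $Y$ also has one of degree $n$, it has one of
degree $1$.
\end{proof}

\section{Quasi-projective varieties}\label{sec:varieties}

In this section we prove the following statement.

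\begin{theorem}\label{th:covers}
Let $Z$ be a projective $k$-variety of dimension $d\ge1$, and let $Y\to Z_\kb$ be
a cover with field of moduli $k$. There is a smooth quasi-projective
$\kb$-variety $X$ of dimension $3d+10$, with field of moduli $k$, such that the
following conditions on an extension $K/k$ are equivalent:
\begin{enumerate}
\item $X$ has a model over $K$;
\item the cover has a model $Y'\to Z_K$ such that $Y'$ has a zero-cycle of
degree $1$.
\end{enumerate}
\end{theorem}

We choose a finite morphism $Z\to\PP^d_k$, take for $n$ the degree of
$Y\to\PP^d_\kb$, and keep the notation of Section \ref{sec:vectors}. Until
Section \ref{sec:fields}, the letter $Y$ stands for any cover of this degree.

\subsection{Construction of the variety $X$}

A \emph{marked cover} over $K$ is a pair $(Y,v)$, where $Y$ is a $K$-cover and $v$
is a unimodular vector on $W(Y)$. We put
$$
B(Z)=W(Z)\times\AA^1,\qquad B(Y)=W(Y)\times\AA^1=Y\times_ZB(Z),
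$$
and write $s$ for the coordinate on $\AA^1$. An isomorphism of covers $\alpha$
induces isomorphisms of the varieties $W$ and $B$, which we also call $\alpha$.

An \emph{isomorphism} $(Y_1,v_1)\to(Y_2,v_2)$ is a pair $(\alpha,g)$, where
$\alpha:Y_1\to Y_2$ is an isomorphism of covers and
$g\in\GL_r(\cO(B(Y_1)))$ satisfies
\begin{equation}\label{eq:iso}
g|_{s=0}=\Id,\qquad g|_{s=1}\cdot v_1=v_2\circ\alpha .
\end{equation}
Let $e_1,\dots,e_r$ be the standard basis of $\AA^r$. We regard $(\alpha,g)$ as
the isomorphism of vector bundles
$$
B(Y_1)\times\AA^r\longrightarrow B(Y_2)\times\AA^r,
\qquad (b,y)\longmapsto(\alpha(b),g(b)y).
$$
Condition (\ref{eq:iso}) says that it respects the sections $e_i$ above $s=0$
and the marking above $s=1$. This description also defines composition.

Fix generators $u_1,\dots,u_m$ of the $k$-algebra $\cO(B(Z))$. Let
$Q=\PP^1\times\PP^r$. We write $x$ for the coordinate on $\PP^1$, and $y$ for a
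point of $\PP^r=\AA^r\cup H_\infty$. Given a marked cover $(Y,v)$, we consider the
following closed subvarieties of $B(Y)\times Q$:
\begin{itemize}
\item[(a)] $\{x=0\}$, $\{x=1\}$ and $\{x=\infty\}$;
\item[(b)] $\{x=u_i\}$ for $1\le i\le m$;
\item[(c)] $\{y=0\}$ and $\{y\in H_\infty\}$;
\item[(d)] $\{s=0,\ y=e_i\}$ for $1\le i\le r$, and $\{s=1,\ y=v\}$.
\end{itemize}
We call them $D_1,\dots,D_N$, in this order, where $N=m+r+6$. Each is smooth.

By Lemma \ref{lem:surface} there is a smooth projective $k$-surface $\Gamma$, with
distinct $k$-points $\gamma_1,\dots,\gamma_N$, that has no rational curve and no
non-trivial birational self-map over any $\Omega$. We define
$$
X(Y,v)=\text{ the blow-up of } B(Y)\times Q\times\Gamma
\text{ along } \coprod_{j=1}^N D_j\times\{\gamma_j\}.
$$
The centres are smooth, pairwise disjoint and of codimension at least $3$. So
$X(Y,v)$ is a smooth quasi-projective variety, of dimension
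$(2d+5)+(d+3)+2=3d+10$.

An isomorphism $(\alpha,g)$ of marked covers gives the map
\begin{equation}\label{eq:map}
(b,x,y,\gamma)\longmapsto(\alpha(b),x,g(b)y,\gamma).
\end{equation}
This map respects each centre, so it lifts to the blow-ups. We obtain a functor
$X$ on isomorphisms. All auxiliary choices were made over $k$, so this functor
commutes with base change, and in particular with conjugation.

\subsection{Study of the isomorphisms}

\begin{lemma}\label{lem:iso}
Let $(Y_1,v_1)$ and $(Y_2,v_2)$ be marked covers over $L$. Every $L$-isomorphism
$X(Y_1,v_1)\to X(Y_2,v_2)$ comes from a unique isomorphism of marked covers.
\end{lemma}

\begin{proof}
Uniqueness is clear from (\ref{eq:map}). It is then enough to prove existence
over $\bar L$: the pair $(\alpha,g)$ found there is Galois invariant by
uniqueness, hence defined over $L$. So let $L=\Omega$. Write $X_i=X(Y_i,v_i)$,
$B_i=B(Y_i)$ and $\Gamma^\circ=\Gamma\setminus\{\gamma_1,\dots,\gamma_N\}$. Let
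$a:X_1\to X_2$ be an isomorphism.

We have $\cO(X_i)=\cO(B_i)$, and $B_i$ is affine. So $a$ lies over an isomorphism
$\beta:B_1\to B_2$.

Next we show that $a$ commutes with the projections to $\Gamma$. Let $b$ be a
closed point of $B_1$ such that $s(b)$ and $s(\beta(b))$ are different from $0$
and $1$. The fibres of $X_1$ above $b$ and of $X_2$ above $\beta(b)$ are blow-ups
of $Q\times\Gamma$, and $a$ induces an isomorphism between them. Every morphism
$Q\to\Gamma$ is constant. So this isomorphism and its inverse descend to
mutually inverse rational self-maps of $\Gamma$, which must be the identity. Such
points $b$ fill a dense open set, and the assertion follows.

Consequently $a$ restricts to an isomorphism
$B_1\times Q\times\Gamma^\circ\to B_2\times Q\times\Gamma^\circ$ over
$\beta\times\Id$. It is given by a morphism
$$
B_1\times\Gamma^\circ\longrightarrow\Aut(Q)=\PGL_2\times\PGL_{r+1}.
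$$
The target is affine and $\cO(B_1\times\Gamma^\circ)=\cO(B_1)$. So this morphism
factors through a morphism $(h,g)$ defined on $B_1$. Thus $a$ lifts the
isomorphism
$$
(b,x,y,\gamma)\longmapsto(\beta(b),h(b)x,g(b)y,\gamma).
$$
The latter must respect the loci above which the two blow-ups are not
isomorphisms. Since it fixes $\gamma$, it respects each $D_j$.

By (a) we have $h=1$. By (b) we then have $u_i\circ\beta=u_i$ for all $i$, so
$\beta$ is a morphism over $B(Z)$. In particular $s\circ\beta=s$. By (c), $g$
takes its values in $\GL_r$.

The field $\Omega(B_i)$ is purely transcendental over $\Omega(Y_i)$. So
$\Omega(Y_i)$ is the algebraic closure of $\Omega(Z)$ in $\Omega(B_i)$, and
$\beta^*$ maps $\Omega(Y_2)$ onto $\Omega(Y_1)$. As $Y_i$ is the normalization of
$Z_\Omega$ in $\Omega(Y_i)$, we obtain an isomorphism of covers
$\alpha:Y_1\to Y_2$. It induces $\beta$, because $B_i=Y_i\times_ZB(Z)$. Finally,
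(d) gives the conditions (\ref{eq:iso}).
\end{proof}

\subsection{Field of moduli and fields of definition of $X$}\label{sec:fields}

We now prove Theorem \ref{th:covers}. Let $Y$ be the given $\kb$-cover. We choose
a standard vector $v$ on $W(Y)$ and set $X=X(Y,v)$.

Over an algebraically closed field any two standard vectors are homotopic. By
Lemma \ref{lem:isotopy} they are related by a matrix as in (\ref{eq:iso}). This
gives the following property.
\begin{itemize}
\item[$(*)$] If $Y_1$ and $Y_2$ are isomorphic $\Omega$-covers, and $v_1$, $v_2$
are standard, then $X(Y_1,v_1)\simeq X(Y_2,v_2)$.
\end{itemize}

For $\sigma\in\Gal(\kb/k)$ we have ${}^\sigma X=X({}^\sigma Y,{}^\sigma v)$. The
covers ${}^\sigma Y$ and $Y$ are isomorphic, and ${}^\sigma v$ is standard. By
$(*)$, the variety $X$ has field of moduli $k$.

Suppose that the cover has a model $Y'$ over $K$ with a zero-cycle of degree
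$1$. Lemma \ref{lem:standard} gives a standard vector $v'$ on $W(Y')$. By $(*)$
with $\Omega=\Kb$, the $K$-variety $X(Y',v')$ is a model of $X$.

Conversely, let $X'$ be a model of $X$ over $K$. Choose a finite Galois extension
$L/K$, with group $G$, over which $(Y,v)_\Kb$ and an isomorphism
$X'_\Kb\simeq X_\Kb$ are defined. We get a marked cover $(Y_L,v_L)$, with $v_L$
standard, and a descent datum on $X(Y_L,v_L)\simeq X'_L$. By Lemma \ref{lem:iso}
the isomorphisms of this datum come from isomorphisms of marked covers. By
uniqueness these again satisfy the cocycle condition. In other words, $G$ acts
semilinearly on $Y_L$ over $Z_K$, and compatibly on the vector bundle
$B(Y_L)\times\AA^r$. The action fixes the sections $e_i$ above $s=0$ and the
section $v_L$ above $s=1$.

By descent we obtain a model $Y'\to Z_K$ of the cover and a vector bundle $E$ on
$W(Y')\times\AA^1$. We also obtain a basis of $E|_{s=0}$ and a nowhere vanishing
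section of $E|_{s=1}$. By Lindel's theorem (Theorem \ref{th:lindel}), $E$ is
isomorphic to the pull-back of $E|_{s=0}$, so it is free. Multiplying a basis of
$E$ by a matrix independent of $s$, we may assume that it restricts to the given
basis above $s=0$. In this basis the given section above $s=1$ is a unimodular
vector $v'$ on $W(Y')$, defined over $K$.

Over $L$ we now have two bases of $E_L=B(Y_L)\times\AA^r$ that agree above $s=0$.
The change of coordinates $g$ satisfies $g|_{s=0}=\Id$ and
$g|_{s=1}\cdot v_L=v'_L$. So $g\cdot v_L$ is a homotopy from $v_L$ to $v'_L$, and
$v'$ is standard. By Lemma \ref{lem:standard}, $Y'$ has a zero-cycle of degree
$1$. This proves Theorem \ref{th:covers}.

\medbreak

Theorem \ref{th:cycles} is the case of the identity cover $Y_\kb\to Y_\kb$, whose
only model over $K$ is $Y_K$.

\begin{remark}\rm
Let $X$ and $Y$ be as in Theorem \ref{th:cycles}. For every $K$, the greatest
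common divisor of the degrees of the finite extensions of $K$ over which $X$ has
a model is the index of $Y_K$. Indeed, the index divides each of these degrees,
and the residue field of each closed point of $Y_K$ is such an extension.
\end{remark}

\section{Rational points}\label{sec:points}

We now apply Theorem \ref{th:covers} to covers by abelian varieties. Here the
freedom to choose a model of the cover is needed.

\begin{theorem}\label{th:quotients}
Let $S$ be a smooth projective $k$-variety of dimension $d\ge1$. Assume that some
finite extension $F$ of $\kb(S)$ is Galois over $k(S)$ and is the function field
of an abelian variety $Y$ over $\kb$. Then there is a smooth quasi-projective
$\kb$-variety of dimension $3d+10$, with field of moduli $k$, that has a model
over $K$ if and only if $S(K)\ne\emptyset$.
\end{theorem}

\begin{proof}
For a large enough finite Galois extension $k_1/k$, the abelian variety $Y$ has a
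model $Y_1$ over $k_1$ whose function field contains $k(S)$ and is Galois over
it. Birational maps between abelian varieties are isomorphisms. So the finite
group $\Gal(k_1(Y_1)/k(S))$ acts on $Y_1$. The quotient $Z$ is a projective
$k$-variety with function field $k(S)$. The cover $Y\to Z_\kb$ has field of moduli
$k$, because $\Gal(F/k(S))$ maps onto $\Gal(\kb/k)$. It remains to show that
condition 2 of Theorem \ref{th:covers} is equivalent to $S(K)\neq\emptyset$.

Let $Y'\to Z_K$ be a model with a zero-cycle of degree $1$. The variety $Y'$ is a
torsor under an abelian variety. By restriction and corestriction, its class is
killed by the degree of each closed point. So the class is trivial and
$Y'(K)\neq\emptyset$. There is a rational map from $Y'$ to $S_K$, and the
Lang--Nishimura lemma gives $S(K)\neq\emptyset$.

Conversely, suppose that $S(K)\neq\emptyset$. We use the classical argument with
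a tangential base point. Local parameters at a $K$-point embed $K(S)$ into
$$
\Lambda=\bigcup_{l\ge1}K((t_1^{1/l}))\cdots((t_d^{1/l})).
$$
By Puiseux's theorem, $\bar\Lambda=\Lambda\otimes_K\Kb$ is an algebraic closure
of $\Lambda$. Extend the embedding $\Kb$-linearly to $\Kb(S)$, and then to
$\Kb(Y)$. The field $\Kb(Y)$ is Galois over $K(S)$, so it is stable under
$\Gal(\bar\Lambda/\Lambda)=\Gal(\Kb/K)$. This gives a continuous semilinear action
of $\Gal(\Kb/K)$ on $\Kb(Y)$ over $K(S)$. As above, the action is regular on
$Y_\Kb$. It therefore defines a model $Y'\to Z_K$, with $K(Y')\subset\Lambda$. So
$Y'$ has a point over an iterated Laurent series field over $K$. Since $Y'$ is
proper, it has a $K$-point.
\end{proof}

Suppose that a finite \'etale cover of $S_\kb$ is an abelian variety. The Galois
closure over $k(S)$ of its function field is the function field of a connected
finite \'etale cover of that abelian variety. Such a cover is again an abelian
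variety. This proves the first part of Theorem \ref{th:points}.

Theorem \ref{th:quotients} also applies to any smooth projective model of the
quotient, by a finite group of $k$-automorphisms, of a torsor under an abelian
variety. This covers Kummer varieties, and in particular Kummer K3 surfaces.

Skorobogatov \cite{Sko} constructed a bielliptic surface $S$ over $\QQ$ that has
points everywhere locally and no rational point, although there is no
Brauer--Manin obstruction. Creutz \cite{Creutz} showed that it has a zero-cycle
of degree $1$. Since $S$ also has a point over $\QQ(S)$, we obtain:

\begin{corollary}
There is a smooth quasi-projective $\bar\QQ$-variety of dimension $16$, with field
of moduli $\QQ$ and no model over $\QQ$, that has models over all completions of
$\QQ$, over number fields whose degrees have greatest common divisor $1$, and over
a field in which $\QQ$ is algebraically closed.
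\end{corollary}

\section{Projective varieties}\label{sec:projective}

We prove the second part of Theorem \ref{th:points} by combining two lemmas. The
first rests on a theorem of Grothendieck (\cite[Theorem 3.5]{Spr}; see also
\cite{FSS}): over a perfect field of cohomological dimension at most one, every
class in the non-abelian $H^2$ of a kernel in a smooth algebraic group, linear
or not, is neutral.

\begin{lemma}\label{lem:cd}
Let $K$ have cohomological dimension at most one, and let $K'$ be an extension in
which $K$ is algebraically closed. If a projective $\Kb$-variety $X$ has a model
over $K'$, then it has a model over $K$.
\end{lemma}

\begin{proof}
The group of numerical classes of line bundles does not change under extensions
of algebraically closed fields. So an ample line bundle on the $K'$-model gives an
ample numerical class $\ell$ on $X$. Let $\mathcal E$ be the group of semilinear
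automorphisms of $X$, relative to $\Gal(\Kb/K)$, that fix $\ell$.

Every $\sigma\in\Gal(\Kb/K)$ extends to an automorphism of $\overline{K'}$ over
$K'$. So $(X,\ell)$ and its conjugate by $\sigma$ are isomorphic over
$\overline{K'}$. The scheme of such isomorphisms is of finite type, so they are
isomorphic over $\Kb$. We get an exact sequence
$$
1\longrightarrow A(\Kb)\longrightarrow\mathcal E\longrightarrow\Gal(\Kb/K)
\longrightarrow1,
$$
where $A=\Aut(X,\ell)$ is a smooth algebraic group.

A model of $(X,\ell)$ over a finite extension $L/K$ gives a section $s_0$ above
$\Gal(\Kb/L)$. We topologize $\mathcal E$ by making the image of $s_0$ an open
profinite subgroup. This is a group topology, since each isomorphism between
conjugates of $X$ is defined over a finite extension. The sequence then defines a
class in the non-abelian $H^2$ of a $K$-kernel in $A$. By Grothendieck's theorem it
has a continuous splitting. This splitting agrees with $s_0$ on an open subgroup.
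It is therefore a descent datum over some finite Galois extension of $K$, and $X$
descends to $K$.
\end{proof}

The second lemma uses a construction of Ducros \cite{Duc}.

\begin{lemma}\label{lem:ducros}
Let $S$ be as in Theorem \ref{th:points}, with $S(k)=\emptyset$. There is an
extension $K/k$ of cohomological dimension at most one with $S(K)=\emptyset$.
\end{lemma}

\begin{proof}
Over any field, $S$ contains no rational curve, since such a curve would lift to
an abelian variety. So if $P$ is a geometrically rational variety over a field
$K_0\supset k$, every rational map from $P$ to $S_{K_0}$ is constant, and
$S(K_0(P))=S(K_0)$.

Apply this, by transfinite induction, to all Weil restrictions to $K_0$ of
Severi--Brauer varieties over finite extensions of $K_0$. We get an extension
$K_1$, with $S(K_1)=S(K_0)$, over which all these Weil restrictions have points.
Start from $K_0=k$, iterate, and let $K=\bigcup_iK_i$. Then $S(K)=\emptyset$.

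A Severi--Brauer variety over a finite extension $L$ of $K$ comes from one over a
finite extension $L_i$ of some $K_i$, with $L=L_i\otimes_{K_i}K$. So it has an
$L$-point. Thus all finite extensions of $K$ have trivial Brauer group, and $K$ has
cohomological dimension at most one \cite[II.3.1]{Serre}.
\end{proof}

Suppose now that $S(k)=\emptyset$, and that a projective $\kb$-variety $X$ has the
fields of definition described in Theorem \ref{th:points}. Take $K$ as in Lemma
\ref{lem:ducros}. Then $X$ has a model over $K(S)$, and $K$ is algebraically closed
in $K(S)$. By Lemma \ref{lem:cd}, $X$ has a model over $K$. This contradicts
$S(K)=\emptyset$, and the proof of Theorem \ref{th:points} is complete.

\section{Some auxiliary results of a general nature}\label{sec:general}

\subsection{On projective modules over a polynomial ring}

\begin{theorem}[Lindel \cite{Lindel}]\label{th:lindel}
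Let $R$ be a smooth algebra over a field. Every finitely generated projective
$R[s]$-module $P$ is isomorphic to $(P/sP)\otimes_RR[s]$.
\end{theorem}

The following consequence is well known; compare \cite[Theorem 2.1]{Fasel}.

\begin{lemma}\label{lem:isotopy}
Let $W$ be a smooth affine variety with coordinate ring $R$. Two unimodular vectors
$v_0$, $v_1$ on $W$ are homotopic if and only if there is $g\in\GL_r(R[s])$ with
$g(0)=\Id$ and $g(1)v_0=v_1$. In particular, homotopy is an equivalence relation.
\end{lemma}

\begin{proof}
Given $g$, the vector $g\cdot v_0$ is a homotopy. Conversely, let $v(s)$ be a
homotopy, and write $R[s]^r=R[s]v(s)\oplus P$. Setting $s=0$ and extending scalars
gives
$$
R[s]^r=R[s]v_0\oplus\bigl((P/sP)\otimes_RR[s]\bigr).
$$
By Lindel's theorem the two complements are isomorphic. So some $h\in\GL_r(R[s])$
maps $v_0$ to $v(s)$. Then $h(0)$ fixes $v_0$, and we take $g=h\cdot h(0)^{-1}$. The
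last assertion holds because the matrices with $g(0)=\Id$ form a group.
\end{proof}

\subsection{On maps to a punctured affine space}\label{sec:homotopy}

We work with smooth schemes over a field $K$ of characteristic zero. A Nisnevich
sheaf of abelian groups $\cA$ is \emph{strictly $\AA^1$-invariant} if
$H^i(U,\cA)\to H^i(U\times\AA^1,\cA)$ is bijective for all $i$ and all smooth $U$.
We write $\KMW_j$ and $\KM_j$ for the unramified Milnor--Witt and Milnor
$K$-theory sheaves, and $\bI^j$ for the unramified $j$-th power of the fundamental
ideal of the Witt ring. They are strictly $\AA^1$-invariant and compatible with
base change \cite[Chapters 3 and 5]{Morel}. We use the following known facts.

\begin{itemize}
\item[(A)] For $j\ge1$ there is an exact sequence
$0\to\bI^{j+1}\to\KMW_j\to\KM_j\to0$. The maps $\KMW_j\to\KM_j$ respect products
and send $[t]$ to $\{t\}$. For $U$ smooth and connected, $\bI^j(U)$ is a subgroup
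of $I^j(K(U))$. In particular $\bI^j$ is killed by $2$ if $-1$ is a square in $K$.
See \cite{Morel04} and \cite[Chapter 3]{Morel}.

\item[(B)] The cohomology of $\KM_j$ is computed by Rost's cycle complex, and
$H^j(U,\KM_j)=\CH^j(U)$. The boundary map of $U\times\{0\}\subset U\times\AA^1$ is
a homomorphism
$$
\partial:H^j(U\times\Gm,\KM_{j+1})\longrightarrow\CH^j(U).
$$
It commutes with algebraic extensions of $K$, and
$\partial(\{t\}\cdot\mathrm{pr}_U^*z)=\pm z$. See \cite[\S\S3--6]{Rost}, and
\cite[Corollary 5.43]{Morel} for the agreement of Zariski and Nisnevich
cohomology.

\item[(C)] For $r\ge3$, the space $\AA^r\setminus0$ is $\AA^1$-$(r-2)$-connected,
its $\AA^1$-homotopy sheaves $\pi_i$ are strictly $\AA^1$-invariant, and
$\pi_{r-1}=\KMW_r$. The fundamental class
$\varepsilon\in H^{r-1}(\AA^r\setminus0,\KMW_r)$ is the suspension of the symbol map
$\Gm^{\wedge r}\to\KMW_r$. In particular it is defined over $\QQ$. See
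\cite[Theorems 6.1, 6.38 and 6.40]{Morel}.

\item[(D)] For $W$ smooth and affine, the maps $W\to\AA^r\setminus0$ in the
$\AA^1$-homotopy category are exactly the homotopy classes of unimodular vectors.
This goes back to Morel; see \cite[Corollary 4.2.6]{AHW}.
\end{itemize}

\begin{lemma}\label{lem:vanishing}
Let $T$ be a smooth $K$-variety and $\cA$ a strictly $\AA^1$-invariant sheaf. Then
$H^i(T\times\Gm^a,\cA)=0$ for all $a\ge0$ and all $i>\dim T$.
\end{lemma}

\begin{proof}
We use induction on $a$, for all $T$ at once. The case $a=0$ is the bound on the
Nisnevich cohomological dimension. For $a\ge1$ put $U=T\times\Gm^{a-1}$. The
Mayer--Vietoris sequence of $U\times\PP^1$ contains
$$
H^i(U\times\AA^1,\cA)^2\longrightarrow H^i(U\times\Gm,\cA)
\longrightarrow H^{i+1}(U\times\PP^1,\cA).
$$
The left term vanishes by homotopy invariance and the induction hypothesis for $T$.
The right term vanishes by the induction hypothesis for $T\times\PP^1$.
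\end{proof}

The next lemma is the motivic form of Hopf's classification theorem. The proof is
the one given in \cite{AF} under a slightly different hypothesis.

\begin{lemma}\label{lem:hopf}
Let $r\ge3$. Let $W$ be a smooth affine $K$-variety such that $H^i(W,\cA)=0$ for all
$i\ge r$ and all strictly $\AA^1$-invariant $\cA$. Then $v\mapsto v^*\varepsilon$ is
a bijection from the set of homotopy classes of unimodular vectors on $W$ to
$H^{r-1}(W,\KMW_r)$. It is compatible with isomorphisms and with base change.
\end{lemma}

\begin{proof}
By (D) we may count maps in the $\AA^1$-homotopy category. By (C) the space
$\AA^r\setminus0$ is $\AA^1$-simply connected. Its Postnikov tower therefore
consists of principal fibrations \cite[Appendix B]{Morel}, and the first
non-trivial stage is the Eilenberg--MacLane space $K(\KMW_r,r-1)$. For $i\ge r$, the
obstruction to lifting a map from $W$ to the $i$-th stage lies in
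$H^{i+1}(W,\pi_i)$, and $H^i(W,\pi_i)$ acts transitively on the lifts. Both groups
vanish. Since $W$ has finite dimension, only finitely many stages matter. This
proves bijectivity. The compatibilities hold because $\varepsilon$ is defined over
$\QQ$.
\end{proof}

\subsection{On surfaces without automorphisms}

\begin{lemma}\label{lem:surface}
For every $N$ there is a smooth projective $\QQ$-surface $\Gamma$ with at least $N$
rational points such that, for every algebraically closed field $\Omega$ of
characteristic zero, $\Gamma_\Omega$ contains no rational curve and has no birational
self-map other than the identity.
\end{lemma}

\begin{proof}
Let $e\ge\max(4,N)$. Any $N$ distinct points impose independent conditions on plane
curves of degree $e$. So the variety of such curves with $N$ distinct marked points
is the projectivization of a vector bundle over an open subset of $(\PP^2)^N$, and
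its $\QQ$-points are dense. It dominates the space of all curves of degree $e$, whose
general member is smooth and has no non-trivial automorphism (see \cite{Poonen}). We
thus find such a curve over $\QQ$ with $N$ rational points.

Let $\Gamma_1$ and $\Gamma_2$ be two such curves, of degrees $e$ and $e+1$, and put
$\Gamma=\Gamma_1\times\Gamma_2$. This surface contains no rational curve. It is
therefore minimal and not ruled, so its birational self-maps are automorphisms. The
genus of $\Gamma_1$ is smaller than that of $\Gamma_2$, so every morphism
$\Gamma_1\to\Gamma_2$ is constant. Hence an automorphism of $\Gamma_\Omega$ descends
to an automorphism of $\Gamma_2$, which is trivial. It then restricts to an
automorphism of each fibre $\Gamma_1\times\{p\}$, which is trivial too.
\end{proof}

\end{document}
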